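\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title{A Short Proof of Ground State Uniqueness for Spin Glasses
in the Half-Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Edwards-Anderson spin glass on the half-plane, taken as a limit
of boxes that are periodic horizontally and free vertically. Arguin, Damron,
Newman and Stein proved that the joint law of the couplings and the ground
state pair converges, and that in the limit the couplings determine the pair.
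We give a short, self-contained proof. If two limiting ground state pairs were
different, then some coupling on their interface could be predicted, to any
accuracy, from the two pairs and the other couplings. An elementary estimate
forbids this. The proof applies to i.i.d.~couplings with any distribution that
has no atoms.
\end{abstract}

\section{Introduction}

\subsection{Background}

How many ground states does a short-range spin glass have? For the
Edwards-Anderson (EA) model \cite{EA75} on $\ZZ^2$ one expects a single ground
state pair (GSP), that is, one configuration and its global flip. To our
knowledge this is still unproved; see \cite{NS26} for a recent discussion of
ground state multiplicity. Newman and Stein \cite{NS00,NS01} showed that two
GSP's drawn from metastates on $\ZZ^2$ can differ along at most one domain
wall.

For the half-plane, uniqueness in the metastate sense was established by
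Arguin, Damron, Newman and Stein \cite{ADNS10}. Their proof has three stages.
A study of the excitation metastate as a function of two couplings shows that
a nonempty interface reaches the boundary with positive probability. The
domain walls attached to the boundary are then counted, and vertical averaging
produces a measure on the full plane with several walls. Finally, this is
excluded by an extension of the Newman-Stein theorem, whose own proof uses the
Burton-Keane theory of planar clusters \cite{BK91} and two further arguments
in which couplings are modified. Arguin and Damron \cite{AD14} later adapted
this scheme to show that the half-plane has either two or infinitely many
ground states in total. We know of no other proof of the theorem of
\cite{ADNS10}.

The proof given here stays in the half-plane and uses none of these results.
It needs no excitation metastate, critical values or super-satisfied
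couplings. Its main step, Proposition~\ref{prop:rigid}, rests on the fact that
a finite random variable can be approximated by a function of finitely many
coordinates. The ideas taken from earlier work are identified in
Section~\ref{subsec:outline}.

\subsection{Preliminaries}

Let $H=\ZZ\times\{0,1,2,\dots\}$ and let $E$ be its set of nearest-neighbor
edges. For $A\subset H$, let $\partial A$ be the set of edges of $E$ with
exactly one endpoint in $A$. For $x\in\ZZ$, we write $B+x$ for the translate
by $(x,0)$ of an edge or a set of edges $B$.

The couplings $J=(J_e)_{e\in E}$ are independent, with a common law $\lambda$
that has no atoms. Their joint law is $\nu$. Almost surely $J$ is
{\it generic}: no sum $\sum_{e\in F}\pm J_e$ over a finite nonempty set $F$ of
edges vanishes.

Let $\Sigma$ be the compact space $\{-1,+1\}^H$ modulo the global flip. For
$\sigma\in\Sigma$ and $e=\langle u,v\rangle$, put
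$\sigma_e=\sigma_u\sigma_v$. We call $\alpha\in\Sigma$ a {\it GSP for $J$} if
\begin{equation}\label{eq:gsp}
\sum_{e\in\partial A}J_e\alpha_e>0
\qquad\text{for all finite nonempty } A\subset H .
\end{equation}

Let $\Lambda_n=[-n,n]\times[0,2n]$. Let $E_n$ consist of the edges inside
$\Lambda_n$ and the edges $\langle(n,i),(n+1,i)\rangle$, $0\le i\le 2n$, where
$(n+1,i)$ is identified with $(-n,i)$. This makes $\Lambda_n$ a cylinder with
free top and bottom. For generic $J$ the Hamiltonian
\[
\cH_n(\sigma)=-\sum_{e\in E_n}J_e\sigma_e
\]
has a unique minimizer $\alpha_{n,J}$ up to the global flip. We view it as an
element of $\Sigma$ by giving each site outside $\Lambda_n$ the spin of the
origin.

\subsection{Main Results}

Let $\cK_n$ be the law of $(J,\alpha_{n,J})$ on $\RR^E\times\Sigma$. The next
two statements are Theorems~1.1 and~1.2 of \cite{ADNS10}. In that paper
$\lambda$ is also taken to be symmetric with unbounded support, which we do
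not require.

\begin{theorem}\label{thm:one}
There is a probability measure $\cK$ such that $\cK_n(B)\to\cK(B)$ for every
Borel set $B$ depending on finitely many couplings and spins. For
$\cK$-almost every $(J,\alpha)$, $\alpha$ is a GSP for $J$.
\end{theorem}

\begin{theorem}\label{thm:two}
For $\nu$-almost every $J$, the conditional law $\cK(\,\cdot\mid J)$ is the
point mass at one GSP $\alpha_J$.
\end{theorem}

Nothing below depends on the aspect ratio of the boxes, so their width and
height may tend to infinity in any manner.

\section{Metastates and Outline of the Proof}

\subsection{Metastates on Ground States}

The sequence $(\cK_n)$ is tight, because $\Sigma$ is compact and the law of
$J$ is always $\nu$.

\begin{definition}[Metastate \cite{AW90,NS96}]
Let $\cK$ be the weak limit of a subsequence of $(\cK_n)$. The conditional law
$\cK_J$ of $\alpha$ given $J$ under $\cK$ is called a metastate.
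\end{definition}

For fixed $A$ and large $n$, the minimizer $\alpha_{n,J}$ satisfies the closed
condition $\sum_{e\in\partial A}J_e\alpha_e\ge0$. The condition therefore
holds $\cK$-almost surely, and it is strict for generic $J$. Thus $\cK_J$ is
carried by GSP's for almost every $J$. Also, the rotation symmetry of the
cylinders makes $\cK$ invariant under horizontal translations. Since
conditional laws are almost surely unique, translating $J$ translates $\cK_J$.

Let $\cK$ and $\cK'$ be two subsequential limits, possibly equal, and set
\[
\mu(dJ,d\alpha,d\beta)=\nu(dJ)\,\cK_J(d\alpha)\,\cK'_J(d\beta).
\]
By the above, $\mu$ is invariant under horizontal translations, and $\alpha$
and $\beta$ are $\mu$-almost surely GSP's for $J$. We write $\EE$ for
expectation under $\mu$. Both main results reduce to the following one.

\begin{theorem}\label{thm:three}
For every choice of $\cK$ and $\cK'$, we have $\mu(\alpha=\beta)=1$.
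\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:one} and~\ref{thm:two} from
Theorem~\ref{thm:three}]
The choice $\cK'=\cK$ shows that $\cK_J$ is almost surely a point mass, at a
GSP $\alpha_J$. The general case then shows that all subsequential limits
coincide, so $\cK_n\to\cK$ weakly. In particular, for each edge $e$,
\[
\int f(J)\,(\alpha_{n,J})_e\,\nu(dJ)\longrightarrow
\int f(J)\,(\alpha_J)_e\,\nu(dJ)
\]
for bounded continuous $f$, and by density for all $f\in L^1(\nu)$. Taking
$f(J)=(\alpha_J)_e$ gives $\nu\big((\alpha_{n,J})_e\ne(\alpha_J)_e\big)\to0$.
This implies the convergence stated in Theorem~\ref{thm:one}.
\end{proof}

\subsection{Outline of Proof}\label{subsec:outline}

The {\it interface} is the set of edges
$\alpha\Delta\beta=\{e:\alpha_e\ne\beta_e\}$. Suppose it is nonempty. Using
horizontal invariance, we find finite sets $A_1,A_2,\dots$ whose boundaries
follow longer and longer pieces of the interface, and contain on average a
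bounded number of other edges. Because both $\alpha$ and $\beta$ are GSP's,
those other edges control the energy of the whole boundary. Hence
\[
M=\liminf_{l\to\infty}\sum_{e\in\partial A_l}J_e\alpha_e
\]
is finite, and so it is nearly determined by $\alpha$, $\beta$ and finitely
many couplings. On the other hand, couplings $J_e$ arbitrarily far along the
interface enter $M$ with coefficient $\pm1$. Solving for such a $J_e$, we can
predict it from $\alpha$, $\beta$ and the other couplings.
Lemma~\ref{lem:predict} says that this is impossible.

Several ingredients are borrowed. Comparing two conditionally independent
GSP's, and bounding the energy along their interface by that of short
``rungs'' as in \eqref{eq:rung} below, are ideas of Newman and Stein
\cite{NS00,NS01}. Lemma~\ref{lem:predict} is a uniform, quantitative relative
of \cite[Proposition~4]{NS01} and of a decoupling statement in
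\cite[Section~3.1]{AD14}, and its two constrained minimizers come from
\cite{NS01}. The counting in Proposition~\ref{prop:vertical} takes the place
of the count of tethered domain walls in \cite{ADNS10}. We phrase it as mass
transport \cite{BLPS99}, a method applied to the EA model in \cite{BT17}. The
principle that bounded fluctuations let the exterior determine a local
quantity is familiar from the rigidity of point processes; see
\cite{AGL01,GP17}. What appears to be new is the use of $M$ to predict a
coupling.

\subsection{Predicting a single coupling}

Let $J^e$ denote $J$ with the coupling at $e$ replaced by $0$, and put
\[
Q(\varepsilon)=\sup_{t\in\RR}\lambda\big([t-\varepsilon,t+\varepsilon]\big).
\]
The distribution function of $\lambda$ is continuous, hence uniformly
continuous, so $Q(\varepsilon)\to0$ as $\varepsilon\to0$.

\begin{lemma}\label{lem:predict}
For every edge $e$, every measurable real function $g$ and every
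$\varepsilon>0$,
\[
\mu\big(|J_e-g(J^e,\alpha,\beta)|\le\varepsilon\big)\le4Q(\varepsilon).
\]
\end{lemma}

\begin{proof}
For large $n$, let $\alpha_n^+$ and $\alpha_n^-$ minimize $\cH_n$ under the
constraints $\sigma_e=+1$ and $\sigma_e=-1$ respectively. Either constraint
makes the term $J_e\sigma_e$ constant, so $\alpha_n^\pm$ are functions of
$J^e$. Moreover $\alpha_{n,J}$ is one of the two.

Refine the subsequence defining $\cK$ so that
$(J,\alpha_{n,J},\alpha_n^+,\alpha_n^-)$ converges in law, to
$(J,\alpha,\alpha^+,\alpha^-)$ say. Closed conditions and independence are
preserved by weak limits. Hence $\alpha\in\{\alpha^+,\alpha^-\}$ almost
surely, and $J_e$ is independent of $(J^e,\alpha^+,\alpha^-)$. By the first
fact, $\cK_J$ is bounded above by the sum of the conditional laws of
$\alpha^+$ and of $\alpha^-$ given $J$. By the second, these laws depend only
on $J^e$.

The same reasoning applies to $\cK'$. So for almost every $J$ we have
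$\cK_J\times\cK'_J\le m_{J^e}$, where $m_{J^e}$ is a measure of total mass $4$
that depends only on $J^e$. The probability in question is thus at most
\[
\int\nu(dJ)\int m_{J^e}(d\alpha,d\beta)\,
1_{\{|J_e-g(J^e,\alpha,\beta)|\le\varepsilon\}} .
\]
Integrating over $J_e$ first bounds this by $4Q(\varepsilon)$.
\end{proof}

\section{Proofs}

\subsection{Domains}

A {\it domain} is the vertex set of a connected component of the graph
$(H,E\setminus(\alpha\Delta\beta))$. Every domain $C$ satisfies
$\partial C\subset\alpha\Delta\beta$. On each domain $\alpha$ and $\beta$
agree up to a flip, so our aim is to show that there is only one domain.

Let $A$ be finite and nonempty. When we add the sums \eqref{eq:gsp} for
$\alpha$ and for $\beta$, the interface edges cancel. Both sums are positive,
so almost surely
\begin{equation}\label{eq:rung}
0<\sum_{e\in\partial A}J_e\alpha_e
<2\sum_{e\in\partial A\setminus(\alpha\Delta\beta)}|J_e| .
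\end{equation}
In particular, {\it almost surely every domain is infinite}.

We need two more elementary facts. The first comes from planarity.

\begin{lemma}\label{lem:planar}
Let $a<c<b$. If a connected set $D\subset H$ contains $(a,0)$ and $(b,0)$ but
not $(c,0)$, then the component of $(c,0)$ in $H\setminus D$ is finite.
\end{lemma}

\begin{proof}
Join $(a,0)$ to $(b,0)$ by a self-avoiding path in $D$, and close it to a
simple polygon through $(b,-1)$ and $(a,-1)$. The downward ray from $(c,0)$
crosses the polygon exactly once, so $(c,0)$ lies inside it. A lattice path in
$H\setminus D$ cannot meet the polygon.
\end{proof}

The second is a mass transport inequality. Call a measurable construction from
$(J,\alpha,\beta)$ {\it covariant} if it commutes with horizontal
translations, which also act on any index $x\in\ZZ$.

\begin{lemma}\label{lem:transport}
Let a set $X\subset\ZZ$, pairwise disjoint sets $S(x)\subset\ZZ$ for $x\in X$,
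and numbers $Y(y)\ge0$ for $y\in\ZZ$ be covariant. Then
\[
\EE\Big[1_{\{0\in X\}}\sum_{y\in S(0)}Y(y)\Big]\le\EE\,Y(0).
\]
\end{lemma}

\begin{proof}
Translate the term with index $y$ by $-y$. The left side becomes
$\sum_x\EE\big[1_{\{x\in X,\ 0\in S(x)\}}Y(0)\big]$, and at most one of these
indicators is nonzero.
\end{proof}

\subsection{Rigidity along the interface}

Since $\lambda$ need not have a finite mean, we measure the right side of
\eqref{eq:rung} on a different scale. Choose $t_i\uparrow\infty$ with
$\lambda(|t|>t_i)\le2^{-i}$, and let $\varphi(t)=1+\#\{i\ge1:|t|>t_i\}$. Then
$\EE\,\varphi(J_e)\le2$, and $\varphi(t)\to\infty$ as $|t|\to\infty$. For
finite $A$ put
\[
W(A)=\sum_{e\in\partial A\setminus(\alpha\Delta\beta)}\varphi(J_e).
\]
A bound on $W(A)$ bounds both the number of terms and each $|J_e|$ that
appears. It therefore bounds the right side of \eqref{eq:rung}.

\begin{proposition}\label{prop:rigid}
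Suppose that a set $X\subset\ZZ$, together with finite sets $A_k(x)\subset H$
and edges $e_k(x)$ for $x\in X$ and $k\ge1$, is constructed covariantly from
$(\alpha,\beta)$ alone. Assume that
\begin{enumerate}
\item[(a)] for each $x\in X$, the edges $e_1(x),e_2(x),\dots$ are distinct,
and $e_k(x)\in\partial A_l(x)$ for all $l\ge k$;
\item[(b)] for each $k$, the map $x\mapsto e_k(x)$ is injective, and its
values are horizontal translates of a nonrandom edge $f_k$;
\item[(c)] $\sup_k\EE\big[1_{\{0\in X\}}W(A_k(0))\big]<\infty$.
\end{enumerate}
Then $X$ is almost surely empty.
\end{proposition}

\begin{proof}
Suppose not. By invariance, $p=\mu(0\in X)>0$. For $x\in X$ define
\[
M_x(J,\alpha,\beta)=\liminf_{l\to\infty}\sum_{e\in\partial A_l(x)}J_e\alpha_e ,
\]
with the convention that $M_x=0$ if this is infinite or if $x\notin X$. By
(c), Fatou's lemma and invariance, almost surely
$\liminf_l W(A_l(x))<\infty$ for all $x\in X$. By \eqref{eq:rung}, the
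$\liminf$ defining $M_x$ is then finite. The sets $A_l(x)$ depend only on
$(\alpha,\beta)$, so (a) gives, almost surely,
\begin{equation}\label{eq:linear}
M_x(J,\alpha,\beta)=J_e\alpha_e+M_x(J^e,\alpha,\beta)
\qquad\text{for } x\in X,\ k\ge1,\ e=e_k(x).
\end{equation}
Here $\alpha$ and $\beta$ are held fixed; they need not be GSP's for $J^e$.

Fix $\varepsilon>0$. There are a finite set $F\subset E$ and a measurable
function $N_0(J,\alpha,\beta)$, depending on $J$ only through the couplings in
$F$, such that
\[
\mu\big(|M_0-N_0|>\varepsilon\big)\le p/3 .
\]
(For instance, apply martingale convergence to $\arctan M_0$, conditioning on
$\alpha$, $\beta$ and the couplings in larger and larger boxes.) Let $N_x$ be
the translate of $N_0$, which uses the couplings in $F+x$. The edges $e_k(0)$
are distinct, so they eventually leave $F$. We may therefore fix $k$ with
\[
\mu\big(0\in X,\ e_k(0)\in F\big)\le p/3 .
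\]
Call $x$ {\it good} if $x\in X$, $|M_x-N_x|\le\varepsilon$ and
$e_k(x)\notin F+x$. Then $\mu(0\text{ is good})\ge p/3$.

Now let $e=f_k$, and let $G$ be the event that $e=e_k(x)$ for some good $x$.
By (b) and invariance,
\begin{align*}
\mu(G)&=\sum_x\mu\big(x\text{ is good},\ e_k(x)=e\big)\\
&=\sum_x\mu\big(0\text{ is good},\ e_k(0)=e-x\big)
=\mu(0\text{ is good})\ge p/3 .
\end{align*}
There is at most one $x\in X$ with $e_k(x)=e$, and it can be read off from
$(\alpha,\beta)$. Using this $x$, define
\[
g(J^e,\alpha,\beta)
=\alpha_e\big[N_x(J^e,\alpha,\beta)-M_x(J^e,\alpha,\beta)\big],
\]
and put $g=0$ if there is no such $x$. On $G$ we have $e\notin F+x$, so
$N_x(J^e,\alpha,\beta)=N_x(J,\alpha,\beta)$. Together with \eqref{eq:linear},
this shows that almost surely on $G$,
\[
|J_e-g(J^e,\alpha,\beta)|
=|M_x(J,\alpha,\beta)-N_x(J,\alpha,\beta)|\le\varepsilon .
\]
Lemma~\ref{lem:predict} now gives $p/3\le4Q(\varepsilon)$. This is false for
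small $\varepsilon$.
\end{proof}

\subsection{Uniqueness of the domain}

The {\it base} of a domain is the set of its sites of minimal height. We apply
Proposition~\ref{prop:rigid} twice, first with sets that grow upward inside a
domain, and then with sets that grow sideways beneath one.

\begin{proposition}\label{prop:vertical}
Almost surely, the base of every domain is unbounded to the right.
\end{proposition}

\begin{proof}
Fix $j\ge0$. Let $X$ be the set of $x$ such that $(x,j)$ is the rightmost site
of the base of a domain, and call that domain $C(x)$. It is enough to show
that $X$ is almost surely empty.

Different points of $X$ give different domains. So for each $k\ge0$ the
sections
\[
S_k(x)=\{y:(y,j+k)\in C(x)\},\qquad x\in X,
\]
are pairwise disjoint. By Lemma~\ref{lem:transport} with $Y=1$, almost surely
all sections are finite. They are then also nonempty, since $C(x)$ is infinite
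and connected. The null event on which some section is infinite or empty is
invariant and determined by $(\alpha,\beta)$; on it we redefine $X$ to be
empty.

Let $A_k(x)$ be the set of sites of $C(x)$ of height at most $j+k$. Let
$e_k(x)$ join the site $(\max S_k(x),j+k)$ to its right neighbor, which is not
in $C(x)$. Then (a) holds. So does (b), because $e_k(x)$ is a horizontal edge
at height $j+k$ whose left endpoint identifies $C(x)$.

An edge of $\partial A_k(x)$ outside the interface has both endpoints in
$C(x)$. It is therefore the vertical edge from $(y,j+k)$ to $(y,j+k+1)$ for
some $y\in S_k(x)$. For any $y\in\ZZ$, let $Y(y)$ be the value of $\varphi$ at
the coupling of that vertical edge. Lemma~\ref{lem:transport} gives
$\EE[1_{\{0\in X\}}W(A_k(0))]\le2$, which is (c). By
Proposition~\ref{prop:rigid}, $X$ is almost surely empty.
\end{proof}

\begin{proposition}\label{prop:horizontal}
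Almost surely, the base of every domain lies at height $0$.
\end{proposition}

\begin{proof}
Fix $j\ge1$. Let $X$ be the set of $x$ such that $(x,j)$ belongs to the base
of its domain $C(x)$, and this base is unbounded to the right. By
Proposition~\ref{prop:vertical}, it is enough to show that $X$ is almost
surely empty.

For $x\in X$, let $r_1(x)<r_2(x)<\cdots$ be the horizontal coordinates of the
sites of the base of $C(x)$ that lie strictly to the right of $(x,j)$. Each
map $r_k$ is injective, since $x$ is recovered from $(r_k(x),j)$ by going back
$k$ sites in the base of its domain. Write $V(y)=\{y\}\times\{0,\dots,j-1\}$,
and put
\[
D_k(x)=V(x)\cup C(x)\cup V(r_{k+1}(x)).
\]
This set is connected. It contains $(x,0)$ and $(r_{k+1}(x),0)$, and it misses
the nonempty rectangle
\[
\{(y,i):\ x<y<r_{k+1}(x),\ 0\le i<j\}.
\]
Let $A_k(x)$ be the component of $H\setminus D_k(x)$ that contains this
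rectangle. It is finite by Lemma~\ref{lem:planar}.

Let $e_k(x)$ be the vertical edge from $(r_k(x),j-1)$ to $(r_k(x),j)$. Its
upper endpoint is in $C(x)$, and its lower endpoint is in $A_l(x)$ for all
$l\ge k$. This gives (a), and (b) follows from the injectivity of $r_k$.

An edge of $\partial A_k(x)$ has an endpoint in $D_k(x)$. If that endpoint is
in $C(x)$, the edge belongs to $\partial C(x)$ and hence to the interface.
Consequently
\[
W(A_k(x))\le Y(x)+Y(r_{k+1}(x)),
\]
where $Y(y)$ is the sum of $\varphi(J_e)$ over the $3j$ edges that touch
$V(y)$. Lemma~\ref{lem:transport} with $S(x)=\{r_{k+1}(x)\}$ gives
$\EE[1_{\{0\in X\}}W(A_k(0))]\le2\,\EE\,Y(0)\le12j$, which is (c). By
Proposition~\ref{prop:rigid}, $X$ is almost surely empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By \eqref{eq:rung} and the last two propositions, almost surely every domain
is infinite and meets the bottom row in a set unbounded to the right. Suppose
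that $C$ and $C'$ are two different domains. We can then choose $a<c<b$ with
$(a,0),(b,0)\in C$ and $(c,0)\in C'$. Lemma~\ref{lem:planar} with $D=C$ shows
that $C'$ is finite, a contradiction. So $H$ is the only domain, and
$\alpha=\beta$.
\end{proof}

\end{document}
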